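\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
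\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An elementary proof of the $\infty$-adic open image theorem for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sato--Tate law of a Drinfeld module is governed by J.-K.~Yu's representation $\rho_\infty$, which takes values in a division algebra. In generic characteristic and over a finitely generated field, Zywina proved that the image of $\rho_\infty$ is, up to finite index, as large as the endomorphisms allow. We give an elementary proof of this theorem. Differentiating the equation that defines $\rho_\infty$ produces a tangent vector of rank one to the image of an inertia group, and this takes the place of Pink's theory of compact linear groups. We use neither Frobenius elements nor global class field theory, and we prove the required case of the Tate conjecture directly.
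\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $F$ be a global function field of characteristic $p$ whose constant field $k$ has $q$ elements, and let $A\subseteq F$ be the ring of functions with no pole outside a fixed place $\infty$. For a field $L\supseteq k$, we choose closures $\kbar\subseteq L^\sep\subseteq\Lbar$ and write $\Gal_L=\Gal(L^\sep/L)$; this group also acts on $\Lbar$. An element $\gamma\in\Gal_L$ lies in the \defi{Weil group} $W_L$ if it acts on $\kbar$ by $x\mapsto x^{q^{\deg\gamma}}$ for an integer $\deg\gamma$. The twisted polynomial ring $L[\tau]$, in which $\tau c=c^q\tau$, is contained in the skew field $\Lbar\ls{\tau^{-1}}$, to which we give the $\tau^{-1}$-adic topology. Galois groups and derivations act on series through their coefficients.

\subsection{The Sato--Tate representation}
Let $\phi\colon A\to L[\tau]$ be a \defi{Drinfeld module}, i.e., a homomorphism of $k$-algebras whose image is not contained in $L$. It has \defi{generic characteristic} if $\phi_a$ has non-zero constant term for all $a\neq0$. Its endomorphism ring $\End_{\Lbar}(\phi)$ is the centralizer of $\phi(A)$ in $\Lbar[\tau]$. Write $D_\phi$ and $B_\phi$ for the centralizers in $\Lbar\ls{\tau^{-1}}$ of $\phi(A)$ and $\End_{\Lbar}(\phi)$, respectively.

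Yu \cite{Yu} constructed a homomorphism $\rho_\infty\colon W_L\to D_\phi^\times$ that describes the $\infty$-adic distribution of the Frobenius polynomials of $\phi$. In the form given in \cite{Zy}, one chooses an invertible series $u_0$ with coefficients in $L^\sep$ such that $u_0^{-1}\phi(A)u_0\subseteq\kbar\ls{\tau^{-1}}$, and sets
\[
\rho_\infty(\gamma)=\gamma(u_0)\,\tau^{\deg\gamma}\,u_0^{-1}.
\]
Our purpose is to give a simpler proof of the following result, which comprises Theorems~1.1 and~1.2 of \cite{Zy}.

\begin{theorem}[Zywina]\label{T:main}
Suppose that $L$ is finitely generated and that $\phi$ has generic characteristic. Then $\rho_\infty(W_L)\cap B_\phi^\times$ is open in $B_\phi^\times$, and it has finite index in both $B_\phi^\times$ and $\rho_\infty(W_L)$. In particular, if $\End_{\Lbar}(\phi)=\phi(A)$, then $\rho_\infty(W_L)$ is open and of finite index in $D_\phi^\times$.
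\end{theorem}

Beyond the definitions, the only fact about Drinfeld modules that we use is that $\End_{\Lbar}(\phi)$ is a finitely generated $A$-module \cite[\S2]{Dr}. The remaining tools are in textbooks. The main ones are Weierstrass preparation, the double centralizer theorem, and the fact that a central division algebra of degree $r$ over a local field has order $r$ in the Brauer group \cite[\S31]{Re}.

\subsection{Earlier work}
Zywina's proof, the only one that we know of, is modelled on Pink's proof of the open image theorem at the finite places \cite{P1}. It derives an $\infty$-adic Tate conjecture from the classification of isocrystals and Tamagawa's theorem \cite{Tam,St}. Zariski density of the image comes from Pink's results on ordinary reduction, Frobenius tori and minuscule cocharacters. To pass from density to openness, it uses Pink's structure theorem for compact subgroups of linear groups \cite{P2} and his computation of the field of adjoint traces. The reduced norm is handled with determinant Drinfeld modules, the Chebotarev density theorem and global class field theory. None of these results is used here. Later constructions of $\rho_\infty$, in greater generality, are due to Mornev \cite{Mo} and to Mornev and Pink \cite{MP}.

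We keep Zywina's division of the problem into a Tate conjecture, a commutator subgroup and a reduced norm. The restriction to a polynomial subring, the recursion (\ref{E:recursion}), the boundedness of its solutions and Lemma~\ref{L:choice} also have counterparts in \cite{Zy}; we prove what we need of them. The matrix equation of \S\ref{S:matrix} is Anderson's motive \cite{An} written in a basis. In \S\ref{S:norm} we reduce to the tower of Carlitz and Hayes \cite{Ha}, as is usual for local shtukas of rank one, cf.~\cite{Fr}. Proving a Tate conjecture by bounding denominators, as in \S\ref{S:Tate}, goes back to Taguchi and Tamagawa \cite{Tag,Tam}.

The step that we believe to be new is Proposition~\ref{P:tangent}. Its model is Sen's theorem that the Lie algebra of a $p$-adic inertia group contains the Sen operator after extension of scalars \cite[Theorem~11]{Sen2}. We apply it much as Serre and Sen apply Hodge--Tate theory to one-dimensional formal groups \cite{Se,Sen1}, and the idea of differentiating the generators of a Galois tower is Fontaine's \cite{Fo}. The two cases in the proof of Lemma~\ref{L:rank one} are an infinitesimal form of the linear and symplectic cases in McLaughlin's theorem on transvections \cite{Mc}.

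\subsection{Overview}
In \S\ref{S:matrix}, we express $\rho_\infty$ as the Galois action on a matrix $U$ of power series in a variable $\pi$. This matrix satisfies $\sigma(U)=(1-\pi N)U$, where $\sigma$ is a Frobenius map and $N$ is a constant matrix of rank one and trace $\theta$.

The next three sections are independent consequences of this equation. In \S\ref{S:norm}, we take its reduced norm and find that the reduced norm of the image is open. In \S\ref{S:Tate}, we show that the image spans $B_\phi$. In \S\ref{S:tangent}, we differentiate it at a place where $|\theta|>1$. There $U$ converges on the open unit disc, but its derivative has a pole at $\pi=1/\theta$, and the residue gives a tangent vector to the image. In \S\ref{S:proof}, we show that conjugates and brackets of this vector account for all elements of trace zero, and we finish by successive approximation.

\section{A matrix equation for $\rho_\infty$}\label{S:matrix}

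Fix $\phi$ and $L$ as in Theorem~\ref{T:main}. It is enough to find a finite extension $L'/L$ such that $\rho_\infty(W_{L'})$ is an open subgroup of finite index in $B_\phi^\times$, so we may replace $L$ by finite extensions.

\subsection{Reduction to one additive polynomial}
From now on $\tau$ is the $p$-power Frobenius, and $\deg\gamma$ is rescaled accordingly. The original skew field is the centralizer of $k=\phi(k)$ in the new one. Hence this changes none of $\rho_\infty$, $B_\phi$ and $\calE:=\End_{\Lbar}(\phi)$.

Suppose that $x\in\Lbar[\tau]$ has a constant term $c$ that is transcendental over $\FF_p$. If $f\neq0$ commutes with $x$ and its lowest term has degree $i$, then $c^{p^i}=c$, so $i=0$. Taking constant terms therefore embeds the centralizer of $x$ in $\Lbar[\tau]$ into $\Lbar$. In particular, $\calE$ is commutative, and its fraction field is a global function field.

Choose $t\in\calE$ that is not a $p$-th power in this field, which is then separable over $\FF_p(t)$. The constant term $\theta$ of $t$ is transcendental over $\FF_p$. So the centralizer of $t$ in $\Lbar[\tau]$ is commutative, and hence equals $\calE$. Also $t\neq\theta$, since $\theta$ does not commute with $\phi(A)$. After enlarging $L$ and conjugating $\phi$ by an element of $L^\times$, we may assume that
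\[
t=b_0+b_1\tau+\cdots+b_{n-1}\tau^{n-1}+\tau^n,\qquad b_0=\theta,\qquad \calE\subseteq L[\tau],\qquad \FF_{p^n}\subseteq L.
\]

Set $a_0=1$ and $a_i=0$ for $i<0$, and choose $a_1,a_2,\ldots\in L^\sep$ with
\begin{equation}\label{E:recursion}
a_i-a_i^{p^n}=\sum_{j=0}^{n-1}b_j\,a_{i+j-n}^{p^j}.
\end{equation}
These equations say that $u:=\sum_i a_i\tau^{-i}$ satisfies $tu=u\tau^n$.

Put $\pi=\tau^{-n}$. Its centralizer $D=\FF_{p^n}\ls{\tau^{-1}}$ is a division algebra of degree $n$ with center $E_0=\FF_p\ls{\pi}$, and it contains $u^{-1}\calE u$. The $E_0$-span $E$ of $u^{-1}\calE u$ is a separable field extension of $E_0$. Its centralizer in $D$ is $B:=u^{-1}B_\phi u$, a central division algebra over $E$. We write $\OO_D$, $\OO_B$ and $\OO_E$ for the valuation rings, and $\Nrd,\Trd\colon B\to E$ for the reduced norm and trace.

For $\gamma\in\Gal_L$, define
\[
\rho(\gamma)=u^{-1}\gamma(u).
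\]
Since $\gamma$ fixes both $\calE$ and $u^{-1}\calE u$ pointwise, $\rho(\gamma)$ commutes with $u^{-1}\calE u$. Since $\Gal_L$ fixes $D$, the map $\rho\colon\Gal_L\to\OO_B^\times$ is a homomorphism. It is continuous, because $\rho(\gamma)\in1+\pi^m\OO_D$ whenever $\gamma$ fixes the $a_i$ with $i<nm$.

\begin{lemma}\label{L:choice}
For $\gamma\in W_L$, we have $u^{-1}\rho_\infty(\gamma)u=\rho(\gamma)\,\pi^{-(\deg\gamma)/n}$.
\end{lemma}
\begin{proof}
Every $x\in\kbar\ls{\tau^{-1}}$ of degree $h>0$ is conjugate to $\tau^h$ in $\kbar\ls{\tau^{-1}}$, since $xw=w\tau^h$ can be solved for $w\neq 0$ one coefficient at a time. Apply this to $u_0^{-1}\phi_au_0$ and $u^{-1}\phi_au$ for a non-constant $a\in A$. We obtain $w_0,w\in\kbar\ls{\tau^{-1}}^\times$ such that $w_0^{-1}u_0^{-1}uw$ commutes with $\tau^h$, and so has coefficients in $\FF_{p^h}$. Thus $v=u_0^{-1}u$ has coefficients in $\kbar$, and $\gamma(v)\tau^{\deg\gamma}=\tau^{\deg\gamma}v$. It follows that $\rho_\infty(\gamma)=\gamma(u)\tau^{\deg\gamma}u^{-1}$. Finally, $n$ divides $\deg\gamma$ because $\FF_{p^n}\subseteq L$.
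\end{proof}

\subsection{Matrices}
We identify a series $\sum_{j=0}^{n-1}\sum_m c_{jm}\tau^j\pi^m$ with the row vector $(\sum_m c_{jm}\pi^m)_{0\leq j<n}$ over the \emph{commutative} field $\Lbar\ls{\pi}$. Right multiplication embeds $D$ in $M_n(\FF_{p^n}\ls{\pi})$. As $D$ is central simple of degree $n$, we have
\[
M_n(S\ls{\pi})=S\ls{\pi}\otimes_{E_0}D
\]
for every field $S\supseteq\FF_{p^n}$. On $B$, the matrix determinant and trace are $N_{E/E_0}\circ\Nrd$ and $\Tr_{E/E_0}\circ\Trd$.

Let $T$ be the matrix of $\tau\in D$. Its non-zero entries are $1$ in the positions $(i,i+1)$ and $\pi^{-1}$ in position $(n-1,0)$. \emph{Left} multiplication by $\tau$ sends a row $x$ to $x^{(p)}T$, where the superscript means that all coefficients are raised to the $p$-th power. Left and right multiplication commute, so
\[
\sigma(X):=T^{-1}X^{(p)}T
\]
fixes $D$. Thus $\sigma$ acts on $S\ls{\pi}\otimes_{E_0}D$ through the first factor, and its ring of invariants is exactly $D$.

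We say that the coefficient of $\pi^m$ in the $(i,j)$ entry of a matrix has \defi{weight} $nm+i-j$. There are $n$ coefficients of each weight, and weights add under multiplication. The map $\sigma$ permutes the coefficients of a given weight and raises them to the $p$-th power. Elements of $\OO_D$ involve only weights $\geq0$.

Let $U$ be the matrix with rows $u,\tau u,\ldots,\tau^{n-1}u$. Its coefficient of weight $w$ in row $i$ is $a_w^{p^i}$. So $U$ and $U^{-1}$ are equal to $1$ plus terms of positive weight; in particular they lie in $M_n(L^\sep\ps{\pi})$. Let $N$ be the matrix whose top row is $(b_0,\ldots,b_{n-1})$ and whose other rows vanish. Then $\pi N$ involves only positive weights. Since $N^2=\theta N$,
\[
\det(1-\pi N)=1-\theta\pi\qquad\text{and}\qquad(1-\pi N)^{-1}=\frac{1-\theta\pi+\pi N}{1-\theta\pi}.
\]

\begin{lemma}\label{L:U}\hfill
\begin{enumerate}
\item We have $\gamma(U)=U\rho(\gamma)$ for all $\gamma\in\Gal_L$.
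\item We have $\sigma(U)=(1-\pi N)U$.
\item An element $d\in D$ lies in $u^{-1}\calE u$ if and only if $UdU^{-1}\in M_n(L[\pi^{-1}])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\gamma(\tau^iu)=\tau^iu\rho(\gamma)$. The rows of $U^{(p)}T$ are $\tau u,\ldots,\tau^nu$, and $\tau^nu=u\pi^{-1}-\sum_{j<n}b_j\tau^ju$. Hence $U^{(p)}T=T(1-\pi N)U$, which is (ii).

The polynomials $\tau^jt^m$ with $0\leq j<n$ and $m\geq0$ form a basis of $L[\tau]$ over $L$, and $\tau^jt^mu=\tau^ju\pi^{-m}$. So $L[\tau]u$ is the $L[\pi^{-1}]$-span of the rows of $U$. The matrix condition in (iii) therefore says that $L[\tau]ud\subseteq L[\tau]u$, i.e., that $udu^{-1}\in L[\tau]$. Since $udu^{-1}$ commutes with $t$, this is equivalent to $udu^{-1}\in\calE$.
\end{proof}

\subsection{An inertia group}\label{SS:inertia}
Let $\calX$ be a normal projective variety over $\FF_p$ with function field $L$. Being transcendental, $\theta$ has a pole along some prime divisor of $\calX$. Completing there and enlarging the residue field, we obtain an embedding
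\[
L\subseteq K=\kappa\ls{s},\qquad\text{with $\kappa$ algebraically closed and $|\theta|>1$}.
\]
Choose an embedding $L^\sep\subseteq K^\sep$. The group $I:=\Gal_K$ then maps to $\Gal(L^\sep/L\kbar)$, and we view $\rho$ as a representation of $I$ as well.

Let $C$ be the completion of an algebraic closure of $K$, and put $\zeta=1/\theta$. Evaluation at $\pi=\zeta$ embeds $E_0$ in $C$, which fixes an absolute value on $E_0$. It also gives an identification $D\otimes_{E_0}C=M_n(C)$.

\section{The reduced norm}\label{S:norm}

\begin{proposition}\label{P:norm}
The group $\Nrd(\rho(I))$ is open in $\OO_E^\times$.
\end{proposition}
\begin{proof}
Let $R=\kappa\ps{s,\pi}[1/s\pi]$ be the ring of series in $K\ls{\pi}$ with bounded coefficients. By Weierstrass preparation, $R$ is a principal ideal domain in which every non-zero element is a unit times a distinguished polynomial in $\pi$. Its unit group is $K^\times\pi^\ZZ(1+\pi\kappa\ps{s,\pi})$.

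Write $E=\FF_Q\ls{\varpi}$ with $Q=p^f$. The $f$ embeddings of $\FF_Q$ into $\kappa$ give a decomposition
\[
K^\sep\ls{\pi}\otimes_{E_0}E=\prod_{j\in\ZZ/f\ZZ}K^\sep\ls{\varpi},
\]
in which $\sigma(y)_j=y_{j-1}^{(p)}$ and $I$ preserves each factor. The subring $R_E=R\otimes_{E_0}E$ is the product of $f$ copies of $R'=\kappa\ps{s,\varpi}[1/s\varpi]$.

We first modify $U$ so that it has a reduced norm. Lemma~\ref{L:U}(iii) shows that $UEU^{-1}\subseteq M_n(R)$. So $R^n$ is an $R_E$-module in two ways, with $e\in E$ acting by $e$ or by $UeU^{-1}$. The components of both modules are finitely generated and torsion-free over $R'$, hence free. Their ranks agree, since $U$ is an isomorphism between the two modules over $K^\sep\ls{\pi}$. Thus there is a $P\in\GL_n(R)$ with $UeU^{-1}=PeP^{-1}$ for all $e\in E$.

The matrix $P^{-1}U$ commutes with $E$, so it lies in $K^\sep\ls{\pi}\otimes_{E_0}B$. By Lemma~\ref{L:U}, its reduced norm $y=(y_j)$ satisfies
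\[
\gamma(y)=y\Nrd(\rho(\gamma))\quad(\gamma\in I),\qquad\sigma(y)=\psi y,\quad\text{where }\psi=\Nrd\big(\sigma(P)^{-1}(1-\pi N)P\big)\in R_E.
\]
The norm of $\psi$ from $R_E$ to $R$ is a unit times the prime element $1-\theta\pi$. Hence $R_E/\psi R_E\cong R/(1-\theta\pi)=K$. It follows that all components of $\psi$ are units except for one, say $\psi_0$, whose distinguished polynomial can be taken to be linear. Applying $y_{j-1}^{(p)}=\psi_jy_j$ a total of $f$ times gives
\[
y_0^{(Q)}=\varepsilon\,(1-\xi\varpi)\,y_0\qquad\text{with }\varepsilon\in R'^\times,\ \xi\in K,\ |\xi|>1.
\]

Comparing orders in $\varpi$ shows that $\varepsilon\in c\,(1+\varpi\kappa\ps{s,\varpi})$ for some $c\in K^\times$. Let $K'=K(c^{1/(Q-1)})$. Since $x\mapsto x^Q-x$ is surjective on $\kappa\ps{s}$, we can solve $w^{(Q)}=\varepsilon w$ in $K'\ps{\varpi}^\times$ one coefficient at a time. Then $z=y_0/w$ satisfies $z^{(Q)}=(1-\xi\varpi)z$, and $\Gal_{K'}$ acts on $z$ through $\Nrd\circ\rho$. After scaling by an element of $E^\times$, we have
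\[
z=\sum_{i\geq0}c_i\varpi^i,\qquad c_0=1,\qquad c_i^Q-c_i=-\xi c_{i-1}.
\]
By induction, $|c_i|=|\xi|^{1/Q+\cdots+1/Q^i}$. The exponent has denominator $Q^i$, so $c_i$ has degree at least $Q^i$ over $\kappa\ls{1/\xi}$, and at least $Q^i/[K':\kappa\ls{1/\xi}]$ over $K'$. The group $(1+\varpi\OO_E)/(1+\varpi^{i+1}\OO_E)$ has order $Q^i$, so the image of $\Gal_{K'}$ in it has index bounded independently of $i$. The compact group $\Nrd(\rho(\Gal_{K'}))$ is therefore open.
\end{proof}

\section{Tate conjecture}\label{S:Tate}

\begin{proposition}\label{P:Tate}
Every open subgroup of $\rho(\Gal_L)$ has centralizer $E$ in $D$, and spans $B$ over $E_0$.
\end{proposition}
\begin{proof}
The span is a division algebra, so the second assertion follows from the first by the double centralizer theorem. After enlarging $L$, we need only show that an element $d\in\OO_D$ commuting with $\rho(\Gal_L)$ lies in $E$. By Lemma~\ref{L:U}, the matrix $Z=UdU^{-1}$ has coefficients in $L$ and satisfies
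\begin{equation}\label{E:Z}
\sigma(Z)=(1-\pi N)Z(1-\pi N)^{-1}.
\end{equation}
Write $\theta=\eta^{p^e}$ with $\eta\in L-L^p$, and put $h=\prod_{i=0}^{e-1}(1-\eta^{p^i}\pi)$. We have $(1-\eta\pi)\sigma(h)=(1-\theta\pi)h$, so (\ref{E:Z}) is equivalent to the following equation for $W=hZ$:
\begin{equation}\label{E:W}
(1-\eta\pi)\,\sigma(W)=(1-\pi N)\,W\,(1-\theta\pi+\pi N).
\end{equation}
As $\eta\notin L^p$, there is a derivation $\delta$ of $L$ with $\delta\eta=1$. It kills $\sigma(W)$, so applying $1-\eta\delta$ gives
\begin{equation}\label{E:W2}
\sigma(W)=(1-\eta\delta)\big((1-\pi N)\,W\,(1-\theta\pi+\pi N)\big).
\end{equation}

We claim that the coefficients of $W$ lie in a finite subset of $L$. All the factors in (\ref{E:W}) involve only weights $\geq0$. For a prime divisor $v$ of $\calX$, let $\mu_w$ be the maximum of $1$ and the $v$-adic absolute values of the coefficients of $W$ of weight at most $w$. If $\eta$ and the $b_j$ are integral at $v$, then (\ref{E:W}) gives $\mu_w^p\leq\mu_w$, so $\mu_w=1$.

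This leaves finitely many $v$. The local ring at $v$ is a localization of a finitely generated ring, so it is preserved by a non-zero multiple of $\delta$. By the Leibniz rule, $|\delta x|_v/|x|_v$ is then bounded on $L^\times$. Now (\ref{E:W2}) gives $\mu_w^p\leq c_v\mu_w$ with $c_v$ independent of $w$, so $\mu_w$ is bounded. All coefficients of $W$ thus lie in $H^0(\calX,\OO(\Delta))$ for one Weil divisor $\Delta$. This space is finite, which proves the claim.

By the claim, $W$ belongs to the subring
\[
M_n(L)\otimes_{\FF_p}E_0=M_n(L[\pi^{\pm1}])\otimes_{\FF_p[\pi^{\pm1}]}E_0
\]
of $M_n(L\ls{\pi})$. Equation (\ref{E:W}) is linear over $\FF_p[\pi^{\pm1}]$. By flatness, $W$ is an $E_0$-linear combination of solutions in $M_n(L[\pi^{\pm1}])$. Hence $Z$ is an $E_0$-linear combination of solutions $Z'\in h^{-1}M_n(L[\pi^{\pm1}])$ of (\ref{E:Z}).

Suppose that such a $Z'$ has a pole at some $x\in\Lbar^\times$. Then $h(x)=0$, so $x\neq1/\theta$. By (\ref{E:Z}), $\sigma(Z')$ has a pole at $x$, so $Z'$ has a pole at $x^{1/p}$. Since $x$ is transcendental, repeating this gives infinitely many poles, which is absurd. After scaling by a power of $\pi$, we therefore have $Z'\in M_n(L[\pi^{-1}])$. The matrix $U^{-1}Z'U$ is fixed by $\sigma$, so it lies in $D$, and then in $E$ by Lemma~\ref{L:U}(iii). Therefore $d=U^{-1}ZU$ lies in $E$.
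\end{proof}

\section{A tangent vector of rank one}\label{S:tangent}

For a subgroup $H$ of $\OO_D^\times$, let $\Lie(H)$ be the set of elements of $D$ of the form
\[
X=\lim_{m\to\infty}\pi^{-m}(h_m-1),\qquad h_m\in H.
\]
It is essential that $m$ runs through \emph{all} large integers. This set does not change if $H$ is replaced by an open subgroup.

\begin{lemma}\label{L:Lie}
The set $\Lie(H)$ is an $E_0$-subspace of $D$. Let $H'$ be the commutator subgroup of $H$. Then $\Lie(H')\subseteq\Lie(H)$ contains $gXg^{-1}-X$ and $[X,Y]$ for all $g\in H$ and $X,Y\in\Lie(H)$.
\end{lemma}
\begin{proof}
Multiplying sequences shows that $\Lie(H)$ is closed under addition, and shifting them shows that it is stable under $\pi^{\pm1}$. It is closed in $D$, being the set of points whose distance from $\pi^{-m}(H-1)$ tends to $0$. Since $\FF_p[\pi^{\pm1}]$ is dense in $E_0$, it is a subspace. If $(h_m)$ and $(h'_m)$ give $X$ and $Y$, then the commutators of $g$ with $h_m$ give $gXg^{-1}-X$, and those of $h_{\lfloor m/2\rfloor}$ with $h'_{\lceil m/2\rceil}$ give $[X,Y]$.
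\end{proof}

\begin{proposition}\label{P:tangent}
The subspace $\Lie(\rho(I))\otimes_{E_0}C$ of $M_n(C)$ contains a matrix of rank one.
\end{proposition}

The proof occupies the rest of this section. We will need only that $K$ contains the $b_j$, and not that it contains $L$. If all the $b_j$ lie in $K^p=\kappa\ls{s^p}$, we replace $K$ by $K^p$, which has the same Galois group. This can happen only finitely often, since $|\theta|>1$. So we may assume that the derivation $\partial=d/ds$, extended to $K^\sep$, does not kill all the $b_j$. Then $\partial N$ has rank one. The required matrix will be
\[
\Theta:=U(\zeta)^{-1}\,(\partial N)\,U(\zeta).
\]

\subsection{Two estimates}
The absolute value of a matrix over $C$ is the largest absolute value of an entry. Constants implied by $\ll$ and $O(\cdot)$ depend only on $K$ and $u$ unless a subscript indicates otherwise. Put $M=\max_j|b_j|>1$.

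\begin{lemma}\label{L:growth}
We have $|a_i|\leq M$ for all $i$. Writing $U=\sum_iU_i\pi^i$ and $U^{-1}=\sum_iU'_i\pi^i$, we have
\[
|U_i|\ll1,\qquad|U'_i|\ll|\theta|^{i/2},\qquad\partial U_i=\theta^{i-1}(\partial N)U(\zeta)+O(1).
\]
In particular, $U$ and $U^{-1}$ converge at $\zeta$, so $\Theta$ is defined and has rank one.
\end{lemma}
\begin{proof}
If $|a_i|>1$, then (\ref{E:recursion}) and induction give $|a_i|^{p^n}\leq M^{1+p^{n-1}}\leq M^{p^n}$. This bounds $a_i$ and $U_i$.

Write $(\det U)^{-1}=\sum_ic_i\pi^i$, where $c_0=1$. Taking determinants in Lemma~\ref{L:U}(ii) gives $c_i^p-c_i=\theta c_{i-1}^p$, so $|c_i|\leq|\theta|^{i/p}$ by induction. Cramer's rule now bounds $U'_i$.

Since $\partial$ kills $\sigma(U)$, Lemma~\ref{L:U}(ii) gives $(1-\pi N)\partial U=\pi(\partial N)U$. Using $N\,\partial N=\theta\,\partial N$, we obtain
\[
\partial U=\frac{\pi}{1-\theta\pi}\,(\partial N)\,U.
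\]
Thus $\partial U_i=\theta^{i-1}(\partial N)\sum_{j<i}U_j\zeta^j$, and the last sum is $U(\zeta)+O(|\zeta|^i)$.
\end{proof}

The second estimate limits the size of derivatives in the fields $K_m:=K(a_i:i<nm)$.

\begin{lemma}\label{L:Cauchy}
For $m\geq1$ and $x\in K_m$, we have $|\partial x|\ll|\theta|^m|x|$.
\end{lemma}
\begin{proof}
This is Cauchy's inequality for the Taylor series of $x$. By Hensel's lemma, the map $x(s)\mapsto x(s+z)$ on $K$ extends to a ring homomorphism
\[
K^\sep\to K^\sep\ps{z},\qquad x\mapsto\widetilde x=x+(\partial x)z+\cdots.
\]
Put $\epsilon=|s|M^{-1-p^n}|\theta|^{-m}$ and $\|\sum_jc_jz^j\|=\sup_j|c_j|\epsilon^j$. This Gauss norm is multiplicative on the ring of series where it is finite. For $x\in K$, the binomial theorem gives $\|\widetilde x-x\|\leq|x|\epsilon/|s|$, and hence $\|\widetilde x\|=|x|$.

Let $\alpha_i=\widetilde a_i-a_i$, which is $0$ for $i\leq0$. We show by induction that
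\[
\|\alpha_i\|\leq r_i:=M^{-1}|\theta|^{i/n-m}\qquad\text{for }i\leq nm.
\]
Note that $r_i\leq M^{-1}$ in this range. By (\ref{E:recursion}), we have $\alpha_i-\alpha_i^{p^n}=w$, where
\[
w=\widetilde\theta\,\alpha_{i-n}+\sum_{j=1}^{n-1}\widetilde b_j\,\alpha_{i+j-n}^{p^j}+\sum_{j=0}^{n-1}(\widetilde b_j-b_j)\,a_{i+j-n}^{p^j}.
\]
The three parts of $w$ have norm at most $|\theta|r_{i-n}$, $Mr_i^2$ and $M^{p^n}\epsilon/|s|$, respectively, and each of these is at most $r_i$. As $z$ divides $\alpha_i$, we have the $z$-adically convergent expansion $\alpha_i=w+w^{p^n}+w^{p^{2n}}+\cdots$. So $\|\alpha_i\|\leq r_i$.

It follows that $x\mapsto\|\widetilde x\|$ is finite on $K_m=K[a_i:i<nm]$. It is thus an absolute value on $K_m$ extending that of the complete field $K$, and so it equals $|x|$. Therefore $|\partial x|\,\epsilon\leq\|\widetilde x\|=|x|$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:tangent}}
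For integers $\ell\geq1$ and $m\geq2\ell$, the map $\gamma\mapsto\pi^{-m}(\rho(\gamma)-1)$ induces a homomorphism
\[
\Gal_{K_m}\to\OO_D/\pi^{2\ell}\OO_D.
\]
Call its image $\Lambda_{\ell,m}$. We study it through the $\FF_p$-linear forms that vanish on it. Let $\OO_D^\vee$ be the $\FF_p\ps{\pi}$-lattice dual to $\OO_D$ for the trace form of $D$, and let $\res$ denote the coefficient of $\pi^{-1}$. Every $\FF_p$-linear form on $\OO_D/\pi^{2\ell}\OO_D$ is given by $X\mapsto\res\tr(YX)$ for some $Y\in\pi^{-2\ell}\OO_D^\vee$.

Define the $E_0$-linear map $\lambda\colon D\to C$ by $\lambda(Y)=\tr(Y(\zeta)\Theta)$. For $Y\in\pi^{-2\ell}\OO_D^\vee$, the trivial bound is $|\lambda(Y)|\ll|\theta|^{2\ell}$. The next lemma halves the exponent.

\begin{lemma}\label{L:key}
Let $m$ be sufficiently large in terms of $\ell$. If $Y\in\pi^{-2\ell}\OO_D^\vee$ and $\res\tr(YX)=0$ for all $X\in\Lambda_{\ell,m}$, then $|\lambda(Y)|\ll|\theta|^\ell$.
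\end{lemma}
\begin{proof}
Write $J=YU^{-1}=\sum_iJ_i\pi^i$. The coefficients of $Y$ lie in $\FF_{p^n}$, and its pole has order at most $2\ell+O(1)$. So Lemma~\ref{L:growth} gives $|J_i|\ll|\theta|^{\ell+i/2}$, and we have $|\partial J_i|\ll_\ell1$ for $i<0$. Let $V=\sum_{i\geq0}U_{m+i}\pi^i$ be the tail of $U$, and put
\[
x=\res\tr(JV)=\sum_{i<0}\tr(J_iU_{m-1-i})\in K^\sep.
\]
Then $|x|\ll|\theta|^\ell$.

Take $\gamma\in\Gal_{K_m}$ and write $\rho(\gamma)=1+\pi^mX$. Since $\gamma$ fixes $U_0,\ldots,U_{m-1}$, we have $\gamma(V)=V+UX$. For large $m$, it follows that
\[
\gamma(JV)=Y\rho(\gamma)^{-1}(U^{-1}V+X)\equiv JV+YX\pmod{M_n(K^\sep\ps{\pi})}.
\]
Hence $\gamma(x)=x+\res\tr(YX)=x$. So $x\in K_m$, and Lemma~\ref{L:Cauchy} gives $|\theta^{-m}\partial x|\ll|\theta|^\ell$.

On the other hand, differentiating the sum that defines $x$ and using Lemma~\ref{L:growth} gives
\[
\theta^{2-m}\,\partial x=\tr\Big(\sum_{i<0}J_i\zeta^i\,(\partial N)U(\zeta)\Big)+O_\ell(|\theta|^{-m}).
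\]
Our bound for $J_i$ shows that $\sum_{i<0}J_i\zeta^i=Y(\zeta)U(\zeta)^{-1}+O(|\theta|^\ell)$. For large $m$, the right-hand side is therefore $\lambda(Y)+O(|\theta|^\ell)$, and the lemma follows.
\end{proof}

Let $\mathfrak s\subseteq D$ be the orthogonal complement of $\ker\lambda$ for the trace form. Since $\Theta$ is orthogonal to $\ker\lambda$, it lies in $\mathfrak s\otimes_{E_0}C$. It remains to show that $\mathfrak s\subseteq\Lie(\rho(I))$.

Take $X\in\mathfrak s$. The form $Y\mapsto\tr(YX)$ factors through $D/\ker\lambda$. This is a finite dimensional space over the complete field $E_0$, and $|\lambda|$ is a norm on it, so $|\tr(YX)|\ll_X|\lambda(Y)|$. After multiplying $X$ by a fixed power of $\pi$, we may thus assume that $X\in\OO_D$, and that $|\tr(Y\pi^\ell X)|\leq1$ for all $\ell$, $m$ and $Y$ as in Lemma~\ref{L:key}. For such $Y$ we have $\res\tr(Y\pi^\ell X)=0$.

So every linear form that vanishes on $\Lambda_{\ell,m}$ vanishes at $\pi^\ell X$, and hence $\pi^\ell X\in\Lambda_{\ell,m}$. In other words, for each $\ell$ and all sufficiently large $m$, there is a $g\in\rho(I)$ with
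\[
\pi^{-(m+\ell)}(g-1)\equiv X\pmod{\pi^\ell\OO_D}.
\]
This says that $X\in\Lie(\rho(I))$.\qed

\begin{remark}
The trace of $\Theta$ is $\partial\theta$, which can vanish when $L$ is inseparable over $\FF_p(\theta)$. The possibility that $\Theta$ is nilpotent is the reason for treating the reduced norm separately, and for the second case in Lemma~\ref{L:rank one} below.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Conjugates of a rank one operator}

\begin{lemma}\label{L:rank one}
Fix an embedding $E\subseteq C$ and write $B\otimes_EC=\End(V)$. Let $G$ be a subgroup of $B^\times$ that spans $B$ and whose Zariski closure $\GG$ in $\GL(V)$ is connected. Let $\Theta\in\End(V)$ have rank one, and put $\Theta_g=g\Theta g^{-1}$. Suppose that $Y\in\End(V)$ is orthogonal, for the trace form, to
\[
\Theta_g-\Theta,\qquad[\Theta_g,\Theta_{g'}]\qquad\text{and}\qquad[\Theta_{g''},[\Theta_g,\Theta_{g'}]]
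\]
for all $g,g',g''\in G$. Then $Y$ is a scalar.
\end{lemma}
\begin{proof}
The orthogonality relations extend from $G$ to $\GG$, and $\GG$ acts irreducibly on $V$. Let $r=\dim V$. There is nothing to prove if $r=1$.

Suppose that $r=2$. By the Lie--Kolchin theorem, $\GG$ is not solvable. Connected groups of dimension at most two are solvable, so $\GG$ maps onto $\PGL(V)$. The $\Theta_g$ are then all the rank one operators with the same trace as $\Theta$. Every operator $w\otimes f$, with $w\in V$, $f\in V^*$ and $f(w)=0$, is a difference of two of these, so $f(Yw)=0$. Thus $Y$ preserves every line and is a scalar.

Now let $r\geq3$, and write $\Theta=v\otimes f$. For $(g_1,g_2,g_3)$ in the irreducible variety $\GG^3$, put
\[
\Theta_i=\Theta_{g_i},\qquad c_{ij}=f(g_i^{-1}g_jv),\qquad y_{ij}=f(g_i^{-1}Yg_jv)/c_{ij}\qquad(i\neq j).
\]
The functions $c_{ij}$ are not identically zero because $G$ spans $\End(V)$, so the $y_{ij}$ are rational functions. We have
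\[
\tr(Y\Theta_1\Theta_2)=c_{12}c_{21}\,y_{21}\qquad\text{and}\qquad\tr(Y\Theta_1\Theta_2\Theta_3)=c_{12}c_{23}c_{31}\,y_{31},
\]
and likewise after permuting the indices. Orthogonality to $[\Theta_i,\Theta_j]$ gives $y_{ij}=y_{ji}$. Expanding the double bracket then gives
\[
0=\tr\big(Y[\Theta_3,[\Theta_1,\Theta_2]]\big)=(y_{23}-y_{13})\,(c_{12}c_{23}c_{31}+c_{21}c_{32}c_{13}).
\]
One of the two factors vanishes identically.

\smallskip\noindent\textbf{Case 1:} \emph{$y_{23}=y_{13}$.}
Then $y_{13}$ does not depend on $g_1$, and by symmetry it is a constant $y$. So $f(g^{-1}(Y-y)g'v)=0$ for all $g,g'\in\GG$, and $Y=y$ by irreducibility.

\smallskip\noindent\textbf{Case 2:} \emph{$c_{12}c_{23}c_{31}=-c_{21}c_{32}c_{13}$.}
This says that the non-zero rational function $\chi(g)=-f(gv)/f(g^{-1}v)$ on $\GG$ satisfies $\chi(gg')=\chi(g)\chi(g')$, as one sees by taking $g=g_1^{-1}g_2$ and $g'=g_2^{-1}g_3$. By translation it is regular everywhere, so it is a character. The irreducible representations $V$ and $\chi\otimes V^*$ share the non-zero matrix coefficient $f(gv)$, and hence are isomorphic. Taking adjoints for the resulting bilinear form on $V$ gives an anti-automorphism $*$ of $\End(V)$ with
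\[
g^*=\chi(g)g^{-1}\qquad\text{for }g\in\GG.
\]
In particular $\tr(g)=\chi(g)\tr(g^{-1})$. If $g\in G$ and $\tr(g)\neq0$, it follows that $\chi(g)\in E$, so $g^*\in B$. Such $g$ exist, so they are Zariski dense in $\GG$. They therefore span $\End(V)$ over $C$, and hence $B$ over $E$. Thus $*$ restricts to an $E$-linear anti-automorphism of $B$, and $B$ has order at most $2$ in the Brauer group of the local field $E$. But its order is $r\geq3$, so this case does not occur.
\end{proof}

\subsection{The commutator subgroup}
Let $G$ be the intersection of $\rho(\Gal_L)$ with the identity component of its Zariski closure in $\GL_n(C)$. It is closed and of finite index in $\rho(\Gal_L)$, hence open, and its Zariski closure is connected. Let $H\subseteq\OO_B^\times$ be the $\pi$-adic closure of the commutator subgroup of $G$.

\begin{proposition}\label{P:commutator}
The group $H$ is open in the kernel of $\Nrd\colon\OO_B^\times\to\OO_E^\times$.
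\end{proposition}
\begin{proof}
We first show that $\Lie(H)$ contains $\ker(\Trd)$. Since $E/E_0$ is separable, $C^n$ is the direct sum of eigenspaces $V_\iota$ for $E$, indexed by the $E_0$-embeddings $\iota\colon E\to C$. Taking centralizers gives
\[
B\otimes_{E_0}C=\prod_\iota\End(V_\iota),\qquad\End(V_\iota)=B\otimes_{E,\iota}C.
\]
In particular, the trace form is non-degenerate on $B$. By Proposition~\ref{P:tangent}, the subspace $\Lie(G)\otimes_{E_0}C$ of this product contains a matrix $\Theta$ of rank one. It must lie in a single factor $\End(V)$.

The group $G$ spans $B$ by Proposition~\ref{P:Tate}. By Lemma~\ref{L:Lie}, the operators listed in Lemma~\ref{L:rank one} belong to $\Lie(H)\otimes_{E_0}C$. So if $Y\in B$ is orthogonal to $\Lie(H)$, then its image under the injection $B\to\End(V)$ is a scalar, and $Y\in E$. Taking orthogonal complements in $B$, we find that $\Lie(H)\supseteq E^\perp\supseteq\ker(\Trd)$.

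Choose a finite set $\Sigma$ of representatives for $\OO_B\cap\ker(\Trd)$ modulo $\pi$. For all sufficiently large $m$, we have $\pi^m\OO_E\subseteq\Trd(\pi\OO_B)$, and each element of $1+\pi^m\Sigma$ is congruent modulo $\pi^{m+1}\OO_B$ to an element of $H$. For such an $m$, suppose that $g=1+\pi^mX$ has reduced norm $1$, where $X\in\OO_B$. Expanding the norm shows that $\Trd(X)\in\pi^m\OO_E$, so $X$ is congruent modulo $\pi\OO_B$ to an element of $\Sigma$. Hence there is an $h\in H$ such that $h^{-1}g\in1+\pi^{m+1}\OO_B$, and $h^{-1}g$ again has reduced norm $1$. Repeating this, and using that $H$ is closed, we obtain $g\in H$.
\end{proof}

\subsection{Conclusion}
The compact group $G_0=\rho(\Gal(L^\sep/L\kbar))\subseteq\OO_B^\times$ contains $\rho(I)$. It also contains $H$, because $L\kbar/L$ is abelian. By Propositions~\ref{P:norm} and~\ref{P:commutator}, it has finite index in $\OO_B^\times$, and so it is open.

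By Lemma~\ref{L:choice}, $u^{-1}\rho_\infty(W_L)u$ is a subgroup of $B^\times$ that contains $G_0$. Since $L\cap\kbar$ is finite, $W_L$ has an element of non-zero degree, and its image has non-zero valuation. As $B^\times/\OO_B^\times\cong\ZZ$, the group $u^{-1}\rho_\infty(W_L)u$ is open and of finite index in $B^\times=u^{-1}B_\phi^\times u$. By the reduction at the start of \S\ref{S:matrix}, this proves Theorem~\ref{T:main}.\qed

\begin{thebibliography}{Sen80}

\bibitem[And86]{An} G.~W.~Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[Dri74]{Dr} V.~G.~Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974), 561--592.

\bibitem[Fon82]{Fo} J.-M.~Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982), 379--409.

\bibitem[Fra19]{Fr} M.~E.~E.~Frantzen, \emph{Non-openness of $v$-adic Galois representation for $A$-motives}, arXiv:1910.03037.

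\bibitem[Hay74]{Ha} D.~R.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem[McL67]{Mc} J.~McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. \textbf{18} (1967), 364--368.

\bibitem[Mor19]{Mo} M.~Mornev, \emph{Tate modules of isocrystals and good reduction of Drinfeld modules}, arXiv:1910.11057.

\bibitem[MP25]{MP} M.~Mornev and R.~Pink, \emph{Weil representations associated to isocrystals over function fields}, arXiv:2507.20807.

\bibitem[Pin97]{P1} R.~Pink, \emph{The Mumford--Tate conjecture for Drinfeld-modules}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 393--425.

\bibitem[Pin98]{P2} R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem[Rei75]{Re} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Sen73]{Sen1} S.~Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. \textbf{97} (1973), 160--170.

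\bibitem[Sen80]{Sen2} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[Ser67]{Se} J.-P.~Serre, \emph{Sur les groupes de Galois attach\'es aux groupes $p$-divisibles}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 118--131.

\bibitem[Sta10]{St} N.~Stalder, \emph{The semisimplicity conjecture for $A$-motives}, Compos. Math. \textbf{146} (2010), 561--598.

\bibitem[Tag95]{Tag} Y.~Taguchi, \emph{The Tate conjecture for $t$-motives}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3285--3287.

\bibitem[Tam95]{Tam} A.~Tamagawa, \emph{The Tate conjecture and the semisimplicity conjecture for $t$-modules}, RIMS K\=oky\=uroku \textbf{925} (1995), 89--94.

\bibitem[Yu03]{Yu} J.-K.~Yu, \emph{A Sato--Tate law for Drinfeld modules}, Compositio Math. \textbf{138} (2003), 189--197.

\bibitem[Zyw16]{Zy} D.~Zywina, \emph{The Sato--Tate law for Drinfeld modules}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2185--2222; arXiv:1110.4098.

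\end{thebibliography}

\end{document}
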